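# Universal boundary entropy of the Temperley–Lieb loop model for all loop weights $0<\beta\le2$

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the boundary entropy of the Temperley–Lieb loop model on a half-infinite cylinder has the value predicted by conformal field theory, for every bulk loop weight $0<\beta\le2$ and a continuum of boundary loop weights. This establishes the formula of Dubail, Jacobsen and Saleur, including its normalisation, for the critical Potts models with $0<Q\le4$. The case of percolation, $\beta=1$, is due to de Gier, Jacobsen and Ponsaing. The proof rests on two exact finite-size results. The generating function of boundary loops solves Baxter's equation in the boundary parameter, and the Néel overlap of the twisted XXZ ground state is a ratio of two determinants. We also obtain the universal constant in that overlap for all anisotropies $0\le\Delta\le1$, including the Heisenberg chain.

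## 1 Introduction

On a half-infinite cylinder, a boundary condition of a critical lattice model is a covector $\langle B|$, and the bulk supplies the normalised ground state $|0\rangle$. Conformal field theory (CFT) predicts that $\langle B|0\rangle$ is asymptotic to a non-universal exponential of the circumference times a universal constant $g_{\rm AL}$. The logarithm of this constant is, up to sign, the boundary entropy of Affleck and Ludwig [1].

Loop models have a continuum of conformal boundary conditions, obtained by changing the weight of the loops that touch the boundary [2]. Dubail, Jacobsen and Saleur derived their $g$-factors by Coulomb gas methods and gave numerical evidence that lattice scalar products reproduce them [3, 4]. De Gier, Jacobsen and Ponsaing [5] proved this for bulk loop weight $\beta=1$. At that point the ground state counts alternating sign matrices and its norm is just the sum of its components. Neither property holds for other $\beta$.

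Here we prove the prediction, in the geometry of [5], for all $0<\beta\le2$.

The closest earlier work at general $\beta$ concerns the overlap of the XXZ ground state with the Néel state, whose universal term was studied in [6]. Brockmann and Stéphan [8] obtained that term from an asymptotic expansion of the determinant formula of [7]. To our knowledge this expansion has not been made rigorous. Moreover, the formula of [7] requires a symmetric set of Bethe roots, and the twist needed for the loop model destroys this symmetry.

Condensation of the Bethe roots was proved by Kozlowski [9]. Recent scaling-limit results for the six-vertex and random-cluster models [10, 11, 12] concern the laws of macroscopic observables. As far as we know, they do not determine the constant factor in an exponentially small overlap.

### 1.1 The loop model and its boundary entropy

Let $L=2n\ge4$. A link pattern is a non-crossing perfect matching of $L$ points on the boundary of a disc. The Temperley–Lieb generator $e_i$, $i\in\mathbb Z/L$, joins the strands ending at $i$ and $i+1$ and creates a new arc between these points. A closed loop is replaced by a factor $\beta$. We write

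$$\beta=2\cos\gamma,\qquad q=e^{i\gamma},\qquad g=1-\frac\gamma\pi,\qquad [r]=\frac{\sin r\gamma}{\sin\gamma}.$$

At $\gamma=0$ all formulae are understood as limits.

The ground state $\Psi=\sum_\alpha\psi_\alpha\,\alpha$ is the Perron–Frobenius eigenvector of $\sum_ie_i$. The bilinear form $\langle\alpha|\alpha'\rangle$ gives a factor $\beta$ to each loop formed by gluing $\alpha$ to $\alpha'$. Every $e_i$ is symmetric for this form.

Let $\alpha_0$ pair $2i-1$ with $2i$ for each $i$, and let $k_\alpha$ be the number of loops formed by $\alpha_0$ and $\alpha$. For a boundary loop weight $x$ define

$$Y_L(x)=\frac{\sum_\alpha\psi_\alpha x^{k_\alpha}}{\sqrt{\langle\Psi|\Psi\rangle}},\qquad F_L(x)=\frac{Y_L(x)}{Y_L(\beta)},\qquad x=\frac{[r+1]}{[r]}. \tag{1}$$

Thus $Y_L$ is the lattice version of $\langle B|0\rangle$. At $\beta=1$ both $Y_L$ and $F_L$ reduce to the generating function of [5].

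### 1.2 The XXZ chain

We also consider, in the sector with $n$ down spins, the Hermitian operator

$$H=-\sum_{j=1}^L\Big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\frac{\cos\gamma}2\,(1-\sigma^z_j\sigma^z_{j+1})\Big),\qquad \sigma^\pm_{L+1}=e^{\pm i\phi}\sigma^\pm_1 .$$

It is unitarily equivalent to the antiferromagnetic chain with anisotropy $\Delta=\cos\gamma$ and twist $\phi$. Let $\mathcal N_L$ be the squared modulus of the component $\downarrow\uparrow\cdots\downarrow\uparrow$ of its normalised ground state.

## 2 Summary of main results

### 2.1 Exact finite size expressions

Put

$$s(z)=\frac{\sinh\gamma z}{\sin\gamma},\qquad k(z)=\gamma\coth\gamma z,\qquad a(z)=[\tfrac12-iz],\qquad b(z)=[\tfrac12+iz],\qquad d=ab,$$

and let $\varrho=s'(0)$. Let $p$ and $\theta$ be the odd functions with

$$p'(z)=\tau(z):=\frac{\varrho}{d(z)}=i\big(k(z+\tfrac i2)-k(z-\tfrac i2)\big),\qquad \theta'(z)=i\big(k(z+i)-k(z-i)\big).$$

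The Bethe equations for the ground state are

$$Z(w_j)=\pi(2j-n-1)\quad(1\le j\le n),\qquad Z(y):=Lp(y)-\phi-\sum_{l=1}^n\theta(y-w_l). \tag{2}$$

We always use the real solution constructed in Lemma 1, and we set

$$Q(z)=\prod_js(z-w_j),\qquad \bar Q(z)=Q(-z),\qquad z_r=i(r+\tfrac12).$$

Let $E_{jl}$ and $O_{jl}$, for $0\le l<n$, be the coefficients of $z^{2l}$ and $z^{2l+1}$ in the Taylor series of $\tau(z-w_j)$. Finally, put

$$\rho(y)=\frac1{2\cosh\pi y},\qquad h(y)=\frac{\pi\,d(y)\tanh\pi y}{2\varrho\, s(2y)}=\frac{\pi(\cosh2\gamma y-\cos\gamma)\tanh\pi y}{4\gamma\sinh2\gamma y}.$$

**Theorem 1.** *Let $0<\gamma<\pi/2$ and $\phi=2\gamma$. Then*

$$F_L(x)=\frac{q^{r}Q(\frac i2)\bar Q(z_r)-q^{-r}\bar Q(\frac i2)Q(z_r)}{(q-q^{-1})\,[r]^{n+1}}, \tag{3}$$

$$Y_L(\beta)^2=\frac{\mathcal N_L}{|Q(\frac i2)|^2}, \tag{4}$$

$$\mathcal N_L=\Omega_L\prod_jh(w_j),\qquad \Omega_L:=\left|\frac{\det O}{\det E\;\prod_j\pi\tanh\pi w_j}\right|. \tag{5}$$

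*Formula (5) holds more generally for all parameters with $\phi\ne0$ covered by Lemma 1.*

### 2.2 Asymptotics

Our main result is the following.

**Theorem 2.** *Let $0<\beta\le2$. Let $r\ne0$ satisfy $-\frac12<\operatorname{Re}r<\frac\pi\gamma-\frac12$, and let $x=[r+1]/[r]$. As $L=2n\to\infty$,*

$$Y_L(x)=A(r)^n\big(g_{\rm AL}(r)+o(1)\big),\qquad g_{\rm AL}(r)=(2g)^{-1/4}\,\frac{\sin(r\gamma/g)}{\sin r\gamma}\left(\frac{\sin\gamma}{\sin(\gamma/g)}\right)^{1/2},$$

*where, with the principal branch of the logarithm,*

$$A(r)=\frac1{[r]}\exp\int_{\mathbb R}\rho(y)\log\Big(\big(s(y)^2+[r+\tfrac12]^2\big)h(y)\Big)\,dy .$$

The constant $g_{\rm AL}$ is the one predicted in [4]. For $\beta<2$, the real values of $r$ in Theorem 2 give every real $x\ne-1$. In the customary range $0<r<\pi/\gamma$, one must replace $r$ by $r-\pi/\gamma$ when $x<-1$. The crossover found in [5] therefore occurs at $x=-1$ for every $\beta<2$.

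**Theorem 3.** *Let $0\le\gamma\le\pi/2$, $|\phi|\le2\gamma$ and $|\phi|<\pi$. Then*

$$\mathcal N_L=\big((2g)^{-1/2}+o(1)\big)\exp\Big(L\int_{\mathbb R}\rho\log h\Big).$$

## 3 Exact expressions for finite size

We use four known results. Write $\kappa=e^{i\phi/2}$. The sign of the twist depends on conventions and does not affect any quantity that we compute.

**(B1) Algebraic Bethe ansatz** (see [13]). Let $T(z)$ be the six-vertex transfer matrix with weights $a(z),b(z),1$ and twist $\operatorname{diag}(\kappa,\kappa^{-1})$. These matrices commute, and $H$ is an affine function of their logarithmic derivative at $i/2$. For a real solution of (2), the Bethe vector $|w\rangle=\prod_j\mathsf B(w_j)|\uparrow\cdots\uparrow\rangle$ satisfies $T(z)|w\rangle=\Lambda(z)|w\rangle$, where

$$(-1)^n\Lambda(z)Q(z)=\kappa\,a(z)^LQ(z-i)+\kappa^{-1}b(z)^LQ(z+i). \tag{6}$$

**(B2) The Gaudin–Korepin formula** [13]. With $G_{jl}=Z'(w_j)\delta_{jl}+\theta'(w_j-w_l)$, the Jacobian matrix of (2),

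$$\big\||w\rangle\big\|^2=\varrho^{-n}\prod_jd(w_j)^L\prod_{j\ne l}\left|\frac{s(w_j-w_l+i)}{s(w_j-w_l)}\right|\det G .$$

**(B3) Tsuchiya's determinant** [14], in its form for overlaps [15]. Put $d_{jl}=d(w_j-\xi_l)\,d(w_j+\xi_l)$. Up to a phase, the pairing of $(c_1\langle\downarrow\uparrow|+c_2\langle\uparrow\downarrow|)^{\otimes n}$ with $|w\rangle$ equals

$$\prod_j\big(c_1a(w_j)+c_2b(w_j)\big)\lim_{\xi_1,\dots,\xi_n\to0}\frac{\prod_{j,l}d_{jl}\;\det(1/d_{jl})}{\prod_{j<l}s(w_j-w_l)s(w_j+w_l)s(\xi_j-\xi_l)s(\xi_j+\xi_l)} .$$

**(B4) Loops and spins** [16, 17]. Let $\hat\alpha$ be the product, over the links $i<j$ of $\alpha$, of the vectors $q^{1/2}|\uparrow_i\downarrow_j\rangle+q^{-1/2}|\downarrow_i\uparrow_j\rangle$. Then $\hat\alpha^{\mathsf T}\hat\alpha'=\langle\alpha|\alpha'\rangle$.

Let $T_{\rm loop}(z)$ surround a link pattern by a ring of $L$ tiles, the two tile types having weights $a(z)$ and $b(z)$. It commutes with $\sum e_i$. At $\phi=2\gamma$, the map $\alpha\mapsto\hat\alpha$ intertwines $-\sum e_i$ with $H$, and $T_{\rm loop}$ with $T$.

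For general $\phi$, consider link patterns in a punctured disc, with weight $2\cos(\phi/2)$ for loops around the puncture. This module is isomorphic to the spin sector for generic parameters. Hence $-\sum e_i$ on it always has the same characteristic polynomial as $H$.

### 3.1 The ground state

We continue the Bethe roots from the free-fermion point, as in Yang and Yang [18], and use an integral equation for $Z$ of the type introduced in [19]. What we need in addition is a lower bound on $Z'$ that holds up to the outermost root.

Put $\lambda=1-\frac1{2g}$. For $0<\delta\le\frac1{20}$ let

$$\mathcal D_\delta=\big\{(\gamma,\phi):\ 0\le\gamma\le\tfrac\pi2,\ \ (1-\lambda)|\phi|+6\lambda\le\pi-\delta\big\}.$$

Here $0\le\lambda\le\frac12$. The set $\mathcal D_\delta$ is stable under increasing $\gamma$ up to $\pi/2$ and under decreasing $|\phi|$. Since $(1-\lambda)2\gamma=\pi-2\pi\lambda$, each parameter value in Theorems 1–3 lies in some $\mathcal D_\delta$.

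The constants $c,C>0$ below depend only on $\delta$. We write $N(y)=Le^{-\pi|y|}$ and

$$\chi(y)=2\pi\,\#\{j:w_j\le y\}-\pi n-Z(y).$$

The kernels $K$ and $\Gamma$ and the function $P$ are defined in the Appendix.

**Lemma 1.** *On $\mathcal D_\delta$ the equations (2) have a smooth real solution $w_1<\dots<w_n$, which is reflected when $\phi$ changes sign. There is an interval $I=[-y_*,y_*]$, independent of $\phi$ and with $y_*=\pi^{-1}\log L+O(1)$, such that:*

1. *all roots lie in $I$, at distance at least $c$ from its ends;*
2. *on $I$ we have $cN\le Z'\le CN$, $|Z''|\le CN$ and $|\chi|\le\pi$;*
3. *outside $I$ we have $|\chi|\le\pi-\delta/4$;*
4. *$G$ is positive definite.*

*Proof.* For any ordered real solution, integration by parts gives $\sum_l\theta(\cdot-w_l)=K*(Z+\chi)$. Inverting $1+K$ yields

$$Z=LP-(1-\lambda)\phi-\Gamma*\chi . \tag{7}$$

Suppose that $\|\chi\|_\infty\le3.2$. By (23),

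$$|\Gamma*\chi|\le3.2\lambda,\qquad |\Gamma'*\chi|\le6.4\lambda.$$

Put $t(y)=L(\frac\pi2-|P(y)|)$, which is comparable to $N(y)$. Let $t_0=2.5\lambda+\delta/2$ and $I=\{t\ge t_0\}$.

On $I$, since $L\ge4$,

$$LP'=\pi L\sin(t/L)\ge3t_0\ge7.5\lambda.$$

Hence $\frac17LP'\le Z'\le2LP'$ on $I$. Differentiating (7) again gives the bound on $Z''$.

If $t(y)\le t_0+\delta/4$ and $\pm y>0$, then

$$|Z(y)\mp\pi n|\le 2.5\lambda+\tfrac34\delta+(1-\lambda)|\phi|+3.2\lambda\le\pi-\tfrac14\delta .$$

Such a point is not a root, because $|Z(w_j)|\le\pi n-\pi$. This proves parts 1 and 3. As $Z$ increases on $I$, we also get $\|\chi\|_\infty\le\pi$, which completes part 2. The matrix $\theta'(w_j-w_l)$ is positive semidefinite because $\hat K\ge0$, and part 4 follows.

At $\gamma=\pi/2$ we have $\theta=0$, so (2) has an explicit solution with $\|\chi\|_\infty=\pi$. Now decrease $\gamma$ at fixed $\phi$. By part 4 the solution continues locally. The norm $\|\chi\|_\infty$ varies continuously along it and cannot take values in $(\pi,3.2]$. The roots stay in $I$, and they cannot collide because the values $Z(w_j)$ are distinct. The solution therefore extends to all of $\mathcal D_\delta$. The continuation preserves the symmetry in $\phi$. ∎

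**Proposition 1.** *On $\mathcal D_\delta$, the vector $|w\rangle$ is the unique ground state of $H$, and*

$$W(z):=\kappa\,Q(z-\tfrac i2)\bar Q(z+\tfrac i2)-\kappa^{-1}Q(z+\tfrac i2)\bar Q(z-\tfrac i2)=(-1)^n(\kappa-\kappa^{-1})\,s(z)^L. \tag{8}$$

*The function $\bar Q$ satisfies (6) with $\kappa$ inverted. If $\phi=2\gamma$, then $\hat\Psi$ is a non-zero multiple of $|w\rangle$, and $T_{\rm loop}(z)\Psi=\Lambda(z)\Psi$.*

*Proof.* We have $|\phi|<\pi$, so $\sum e_i$ is non-negative and irreducible on punctured link patterns. By (B4) and the Perron–Frobenius theorem, the lowest eigenvalue of $H$ is simple. By (B2) and Lemma 1, $|w\rangle$ is a non-zero eigenvector depending continuously on the parameters. It is the filled Fermi sea at $\gamma=\pi/2$, so it is the ground state throughout.

At $\phi=2\gamma$, forgetting the puncture sends the Perron–Frobenius vector to a positive eigenvector, hence to a multiple of $\Psi$. Thus $\hat\Psi$ lies in the lowest eigenspace of $H$. It is non-zero because $\hat\alpha_0^{\mathsf T}\hat\Psi>0$. The claim about $T_{\rm loop}$ follows from (B4).

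Transposition combined with spin reversal fixes $H$ and, by crossing symmetry, sends $T(z)$ to $T(-z)$. Since the ground state is simple, $\Lambda$ is even. Replacing $z$ by $-z$ in (6) gives the equation for $\bar Q$.

Eliminating $\Lambda$ between the two equations shows that $W/s^L$ has period $i$. The points $z$ and $z+i$ cannot both be zeros of $s$, so this function has no poles. It tends to $(-1)^n(\kappa-\kappa^{-1})$ as $\operatorname{Re}z\to\pm\infty$, and is therefore constant. ∎

### 3.2 Boundary loops and Baxter's equation

We now prove (3). At $\beta=1$, the connection between the refined enumeration of alternating sign matrices and Baxter's equation is due to Stroganov [20]. For general $\beta$ we use Pasquier's height representation [21].

**Lemma 2.** *The function $f(r)=\sum_\alpha\psi_\alpha[r+1]^{k_\alpha}[r]^{n+1-k_\alpha}$ satisfies*

$$(-1)^n\Lambda(z_r)f(r)=[r+1]^Lf(r-1)+[r]^Lf(r+1). \tag{9}$$

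*Proof.* It suffices to treat generic $r$. Give the gap between the points $i$ and $i+1$ a height $u_i\in r+\mathbb Z$, with $|u_i-u_{i-1}|=1$.

For a loop diagram in the disc, extend these heights to its regions so that neighbouring regions differ by $1$. Let $\langle u|$ be the sum over all such extensions of

$$\prod_{\text{regions}}[\text{height}]^{\text{Euler characteristic}}.$$

Summing over the height inside an innermost closed loop gives $([v+1]+[v-1])/[v]=\beta$, where $v$ is the height outside it. So $\langle u|$ respects the loop relation.

Take $u_i=r$ for even $i$ and $u_i=r+1$ for odd $i$. A link pattern $\alpha$ has $n+1$ regions, of which $k_\alpha$ contain odd gaps. Hence $\langle u|\Psi\rangle=f(r)$.

Now add a ring of tiles, and let $u'_i$ be the heights on its inner side, so that $u_i'=u_i\pm1$. Each tile joins the regions at the two ends of one of its diagonals. Counting Euler characteristics gives

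$$\langle u|T_{\rm loop}(z)=\sum_{u'}\prod_{i=1}^L[u_i]\left(\frac{a(z)\,\delta_{u'_{i-1},u_i}}{[u_i]}+\frac{b(z)\,\delta_{u'_i,u_{i-1}}}{[u_{i-1}]}\right)\langle u'| .$$

At $z=z_r$ we have $a=[r+1]$ and $b=-[r]$. For odd $i$ the bracket becomes $\delta_{u'_{i-1},r+1}-\delta_{u'_i,r}$. It equals $-1$ for the low pair $(u'_{i-1},u'_i)=(r-1,r)$, equals $1$ for the high pair $(r+1,r+2)$, and vanishes for $(r+1,r)$.

A high pair cannot be followed by a low pair, since $r+2$ and $r-1$ are not neighbours. Around the ring, the pairs are therefore all low or all high. For even $i$ the bracket is $[r+1]/[r]$ in the first case and $-[r]/[r+1]$ in the second. Multiplying these weights and applying the result to $\Psi$ gives (9). ∎

By Proposition 1, $q^{-r}Q(z_r)$ and $q^r\bar Q(z_r)$ also solve (9). For any two of these three solutions, the function

$$\frac{f_1(r)f_2(r-1)-f_1(r-1)f_2(r)}{[r]^L}$$

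has period $1$. It is entire, by the argument used for (8). It is also $O(e^{2\gamma|\operatorname{Im}r|})$ with $2\gamma<2\pi$, so it is constant. For the two Bethe solutions the constant is non-zero by (8).

By Cramer's rule, $f$ is a linear combination of the two Beth solutions with constant coefficients. Since $k_\alpha\le n$, we have $f(0)=0$, so $f$ is proportional to the numerator of (3). At $r=1$ that numerator equals $W(i)=q-q^{-1}$. This proves (3).

### 3.3 The normalisation

*Proof of (4).* The functionals $\alpha\mapsto\langle\Psi|\alpha\rangle$ and $\alpha\mapsto\hat\Psi^\dagger\hat\alpha$ are left eigenvectors of $\sum e_i$ for its simple top eigenvalue. They are therefore proportional, and

$$Y_L(\beta)^2=\frac{(\hat\alpha_0^{\mathsf T}\hat\Psi)(\hat\Psi^\dagger\hat\alpha_0)}{\|\hat\Psi\|^2}.$$

Take moduli and use (B3) to compare both factors with the Néel component. We have

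$$(q^{1/2}a+q^{-1/2}b)(q^{-1/2}a+q^{1/2}b)=1,$$

and $|a|^2=d$ on the real line. The result is $\mathcal N_L/\prod_jd(w_j)$, which is (4). ∎

*Proof of (5).* We factor the Gaudin determinant into an even and an odd part. Related factorisations occur in the separation of variables approach to $g$-functions [22].

Let $\phi\ne0$, and write $\mathsf s=|\kappa-\kappa^{-1}|$ and $\mathsf d=\prod_jd(w_j)$. Evaluating (8) at $w_j+\frac i2$ gives

$$\prod_l\big|s(w_j-w_l+i)\,s(w_j+w_l)\big|=\mathsf s\;d(w_j)^n. \tag{10}$$

In particular $w_j+w_l\ne0$ for all $j,l$. Define

$$R(z)=\frac{\kappa\,Q(z-\frac i2)\bar Q(z+\frac i2)}{W(z)},\qquad \langle f_1,f_2\rangle=\operatorname*{Res}_{z=0}R(z)f_1(z)f_2(z).$$

The function $R$ is even, has period $i\pi/\gamma$, and is bounded at infinity. Its only pole in a period strip is at $0$. This pole has order $L$, with leading coefficient of modulus $\mathsf d/(\mathsf s\varrho^L)$. From (8),

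$$R(w_j+\tfrac i2)=0,\qquad R(w_j-\tfrac i2)=1,\qquad R(v+\tfrac i2)-1=\mathfrak a(v)R(v-\tfrac i2), \tag{11}$$

where, for real $v$,

$$\mathfrak a(v)=\kappa^{-2}\frac{b(v)^LQ(v+i)}{a(v)^LQ(v-i)}=e^{-i\chi(v)} .$$

The function $\tau_v(z)=\tau(z-v)$ has residues $\mp i$ at $v\pm\frac i2$. The residues of $R\tau_v\tau_{w_l}$ in a period strip sum to zero. Using (11) and the identity $\tau(z+\frac i2)+\tau(z-\frac i2)=\theta'(z)$, we get

$$\langle\tau_v,\tau_{w_l}\rangle=iR(v-\tfrac i2)\Big(\big(1+\mathfrak a(v)\big)\tau(v-w_l+\tfrac i2)-\theta'(v-w_l)\Big). \tag{12}$$

Up to a factor, this is an entry of Slavnov's matrix [23]. Letting $v\to\pm w_j$ gives

$$\langle\tau_{w_j},\tau_{w_l}\rangle=-iG_{jl},\qquad \langle\tau_{-w_j},\tau_{w_l}\rangle=0.$$

Write $\tau_{\pm w_j}=\mathsf e_j\pm\mathsf o_j$, with $\mathsf e_j$ even and $\mathsf o_j$ odd. The pairing vanishes on two functions of equal parity, so

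$$\langle\mathsf e_j,\mathsf o_l\rangle=\langle\mathsf o_j,\mathsf e_l\rangle=-\tfrac i2G_{jl}. \tag{13}$$

The matrix of the pairing between $1,z^2,\dots,z^{L-2}$ and $z^{L-1},\dots,z^3,z$ is triangular. Its diagonal entries equal the leading coefficient of $R$. Hence

$$\det G=2^n\,|\det E\,\det O|\,\big(\mathsf d/(\mathsf s\varrho^L)\big)^n. \tag{14}$$

In particular $E$ and $O$ are invertible.

Next, $2\mathsf o_j(\xi_l)=\varrho\,s(2w_j)s(2\xi_l)/d_{jl}$. By (B3), the squared modulus of the Néel component of $|w\rangle$ is therefore

$$\frac{\mathsf d^{\,2L+1}\varrho^{-2n(n+1)}(\det O)^2}{\prod_{j\ne l}|s(w_j-w_l)s(w_j+w_l)|\,\prod_js(2w_j)^2}.$$

Divide this by (B2), and use (10), (14) and $|s(i)|=1$. We obtain

$$\mathcal N_L=\left|\frac{\det O}{\det E}\right|\prod_j\frac{d(w_j)}{2\varrho\,|s(2w_j)|},$$

which is (5). ∎

## 4 Asymptotics

Unless stated otherwise, limits are taken along arbitrary sequences $L\to\infty$ whose parameters converge in the compact set $\mathcal D_\delta$. The resulting statements are therefore uniform in the parameters.

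### 4.1 Sums over the roots

Define

$$m=\sum_j\frac{\delta_{w_j}}{Z'(w_j)},\qquad \mu=\sum_j\delta_{w_j}-L\rho(y)\,dy,\qquad D(y)=\mu\big((-\infty,y]\big).$$

By Lemma 1, $m$ gives mass at most $C$ to every unit interval, and it converges to $dy/2\pi$ on bounded intervals.

The measure $\mu$ has total mass zero, so $\int F\,d\mu=-\int DF'$. By (7),

$$2\pi D=\chi-\Gamma*\chi-\frac\phi{2g}. \tag{15}$$

Thus $D$ is bounded. Outside $I$ there are no roots, so $|D|\le CN$ there.

Let $\epsilon(y)=(1+\operatorname{dist}(y,\partial I))^{-1}$. For $0<\operatorname{Im}z<\pi/\gamma$ put

$$U(z)=\frac12\int_{\mathbb R}\rho(y)\log\big(s(y)^2-s(z)^2\big)\,dy .$$

**Lemma 3.**

(a) *If $|F|+|F'|=O((1+y^2)^{-1})$, then*
$$F*D(y)=-\frac{\phi}{4\pi g}\,1_I(y)\int F+O(\epsilon(y)).$$

(b) *If $\operatorname{Im}z\in(0,\pi/\gamma)$ is bounded and stays a fixed distance from the endpoints, then*
$$\frac{Q'(z)}{Q(z)}=LU'(z)-\frac{\gamma\phi}{2\pi g}\,1_I(\operatorname{Re}z)+O(\epsilon(\operatorname{Re}z)).$$
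*The same holds for $\bar Q$ with $\phi$ replaced by $-\phi$.*

(c) *$\int\log h\,d\mu\to0$.*

*Proof.* On $I$ the function $\chi$ is a periodic function of $Z$ with mean zero. Integrating by parts and using Lemma 1, we get

$$\Big|\int_I\chi F\Big|\le C\Big(|F(y_*)|+|F(-y_*)|+\int_I\big(|F|+|F'|\big)e^{-\pi(y_*-|y|)}dy\Big). \tag{16}$$

For $F$ as in (a), this gives $F*\chi=O(\epsilon)$ on $I$. The same bound holds with $F*\Gamma$ in place of $F$, so (15) proves (a) on $I$. Outside $I$, part (a) follows from $|D|\le C\min(1,N)$.

For (b), note that $Q'/Q-LU'=k'*D$ and that $k'$ has integral $2\gamma$ along horizontal lines. Now apply (a).

For (c), the function $F=(\log h)'$ is odd, and $|F|+|F'|\le C/(1+|y|)$. The integral of $DF$ outside $I$ is $O(1/y_*)$. Inside $I$, use (15). The constant term contributes zero, and $\chi$ contributes $O(1/y_*)$ by (16). The term $\Gamma*\chi=O(\epsilon)$ contributes $O(\log y_*/y_*)$. ∎

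### 4.2 The inverse of the Gaudin matrix

Put

$$\mathcal KF(v)=\int\theta'(v-y)F(y)\,dm(y),\qquad X_j(v)=Z'(w_j)\sum_l\theta'(v-w_l)(G^{-1})_{lj}.$$

Since $G$ is symmetric and equals $(1+\mathcal K)\operatorname{diag}(Z'(w_j))$, we have

$$(1+\mathcal K)X_j=\theta'(\cdot-w_j),\qquad Z'(w_j)\sum_l(G^{-1})_{lj}F(w_l)=F(w_j)-\int X_jF\,dm . \tag{17}$$

**Lemma 4.** *The function $X_j(v)$ and its first two derivatives are bounded by $C(1+|v-w_j|)^{-5/4}$. If $w_j\to w\in\mathbb R$, then $X_j\to2\pi\Gamma(\cdot-w)$ locally in $C^1$.*

*Proof.* The operator $\mathcal K$ is positive semidefinite on $L^2(m)$, so $\|(1+\mathcal K)^{-1}\|\le1$. By Schur's test, conjugating $\mathcal K$ by the weight $(1+\eta|v-w_j|)^{7/8}$ changes it by at most $C\eta^{7/8}$ in norm. Fix $\eta$ small and write $\omega(v)=1+|v-w_j|$. Then (17) and the Cauchy–Schwarz inequality give

$$\|\omega^{7/8}X_j\|_{L^2(m)}\le C,\qquad \|\omega^{1/4}X_j\|_{L^1(m)}\le C .$$

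By the second formula in (17), $(1+\mathcal K)^{-1}$ is thus also bounded on $L^\infty(m)$.

Now

$$|\omega(v)^{5/4}-\omega(y)^{5/4}|\le C(1+|v-y|)^{5/4}\omega(y)^{1/4}.$$

It follows that $(1+\mathcal K)(\omega^{5/4}X_j)$ is bounded, and hence that $\omega^{5/4}X_j$ is bounded at the roots. The first formula in (17) extends this bound to all $v$ and to the derivatives.

Every subsequential limit $X$ of $X_j$ is integrable and solves $X+K*X=2\pi K(\cdot-w)$. This equation determines it. ∎

Let a dot denote the total derivative in $\phi$ or in $\gamma$. Differentiating (2) gives $\sum_lG_{jl}\dot w_l=V(w_j)$. For the twist, $V=1$. For $\gamma$, we use $Z=LP-\phi-\theta'*D$ to get $V=(\partial_\gamma\theta')*D$. This is bounded by (25), and for fixed $\gamma>0$ it tends to a constant on compact sets by Lemma 3(a).

Formula (17) and Lemma 4 now give the following.

**Lemma 5.** *For both derivatives, $|Z'(w_j)\dot w_j|\le C$. For the twist derivative, $Z'(w_j)\dot w_j\to1/(2g)$ uniformly for $w_j$ in compact sets. For the derivative in $\gamma$, at fixed $\gamma>0$, it tends to a constant in the same sense.*

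### 4.3 The ratio of determinants

We do not estimate $\det E$ and $\det O$ separately, since each depends on the positions of the outermost roots. In the derivative of their ratio, only roots at bounded distance from the origin contribute in the limit.

**Proposition 2.** *$\Omega_L\to(2g)^{-1/2}$ uniformly on $\mathcal D_\delta\setminus\{\phi=0\}$.*

*Proof.* By symmetry we may take $\phi>0$.

**Step 1: an exact formula for the derivative.** Formula (13) expresses $E^{-1}$ and $O^{-1}$ through $G^{-1}$. It gives

$$\Big(\log\Big|\frac{\det O}{\det E}\Big|\Big)^{\textstyle\cdot}=2i\sum_{j,l}\big(\langle\dot{\mathsf o}_j,\mathsf e_l\rangle-\langle\dot{\mathsf e}_j,\mathsf o_l\rangle\big)(G^{-1})_{lj}=-2i\sum_{j,l}\big\langle(\tau_{-w_j})^{\textstyle\cdot},\tau_{w_l}\big\rangle(G^{-1})_{lj}. \tag{18}$$

Since $R$ is even, (11) implies

$$R(v-\tfrac i2)\big(1-\mathfrak a(v)\mathfrak a(-v)\big)=1+\mathfrak a(-v).$$

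At $v=-w_j$, the function $R(v-\frac i2)$ therefore vanishes with derivative $iZ'(w_j)/(1+\mathfrak a(v))$.

Put
$$S(y)=k(y)-\tfrac12k(y+i)-\tfrac12k(y-i).$$
This function is odd, $S(y)-1/y$ is smooth, and $S=O(|y|^{-3})$ at infinity. Also $\tau(y+\frac i2)=\frac12\theta'(y)-iS(y)$. Differentiating (12) at $v=-w_j$, we find

$$\partial_v\langle\tau_v,\tau_{w_l}\rangle=iZ'(w_j)\Big(S(v-w_l)-\tfrac12\tan\tfrac{\chi(v)}2\;\theta'(v-w_l)\Big).$$

Insert this in (18), use (17), and subtract the derivative of $\sum_j\log|\tanh\pi w_j|$. The result is $(\log\Omega_L)^{\textstyle\cdot}=\Sigma_1+\Sigma_2$. The first term comes from the motion of the roots:

$$\Sigma_1=2\sum_j\dot w_j\Big(S(2w_j)-\frac{\pi}{\sinh2\pi w_j}+\mathcal HX_j(-w_j)\Big), \tag{19}$$

$$\mathcal HX(v):=\int S(v-y)X(y)\,dm(y)-\tfrac12\tan\tfrac{\chi(v)}2\,X(v).$$

The second term is absent for the twist derivative. For the derivative in $\gamma$ it is

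$$\Sigma_2=-2\sum_{j,l}M_{jl}(G^{-1})_{lj},\qquad M_{jl}=i\big\langle(\partial_\gamma\tau)(\cdot+w_j),\tau_{w_l}\big\rangle. \tag{20}$$

**Step 2: $\mathcal H1$ is bounded and tends to zero on compact sets.** Fix $\eta>0$ smaller than half the distance in Lemma 1(1). If no root lies within $\eta$ of $v$, then both terms of $\mathcal H1(v)$ are bounded, by Lemma 1.

Otherwise $J=[v-\eta,v+\eta]$ lies in $I$. Since $Z''=O(Z')$ there,

$$S(v-y)-\frac{Z'(y)}{Z(v)-Z(y)}=O(1)\qquad(y\in J).$$

We compare this with the symmetrically summed series

$$\tfrac12\tan\tfrac{\chi(v)}2=\sum_{l\in\mathbb Z}\frac1{Z(v)-\pi(2l-n-1)} .$$

The terms with $\pi(2l-n-1)\in Z(J)$ correspond exactly to the roots in $J$. By comparison with an integral, the remaining terms add up to

$$\frac1{2\pi}\log\frac{Z(v+\eta)-Z(v)}{Z(v)-Z(v-\eta)}+O\Big(\frac1{\eta N(v)}\Big).$$

Hence

$$\mathcal H1(v)=\int_{J^c}S(v-y)\,dm(y)+O\Big(m(J)+\eta+\frac1{\eta N(v)}\Big).$$

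This is bounded. For bounded $v$ the integral tends to zero, because $S$ is odd. Letting $L\to\infty$ and then $\eta\to0$ proves the claim.

**Step 3: the term $\Sigma_1$.** Write

$$\mathcal HX_j(v)=\int S(v-y)\big(X_j(y)-X_j(v)\big)\,dm(y)+X_j(v)\,\mathcal H1(v).$$

Lemma 4 and Step 2 give $|\mathcal HX_j(-w_j)|\le C(1+|w_j|)^{-5/4}$. If $w_j\to w$, this quantity tends to the principal value convolution $(S*\Gamma)(-2w)$, which is odd in $w$.

The bracket in (19) thus has an integrable bound and converges locally to an odd function. By Lemma 5, the measure $\sum_j\dot w_j\delta_{w_j}$ is dominated by $Cm$ and converges locally to a multiple of Lebesgue measure.

It follows that $|\Sigma_1|\le C$ in both cases. Moreover $\Sigma_1\to0$, uniformly for the twist derivative and at each fixed $\gamma>0$ for the derivative in $\gamma$.

**Step 4: the term $\Sigma_2$.** Fix $\phi=\frac1{10}$, which lies in $\mathcal D_\delta$ for every $\gamma$. We first bound $R$ on the line $z=y+i$. Lemma 3(b) and (24) give $|R'/R|\le C$ there, as well as

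$$1-\frac1{R(z)}=\kappa^{-2}\frac{Q(z+\frac i2)\bar Q(z-\frac i2)}{Q(z-\frac i2)\bar Q(z+\frac i2)}=\exp\Big(-i\phi-\frac{i\gamma\phi}{\pi g}1_I(y)+O(\epsilon(y))\Big).$$

The second formula bounds $R$ when $y$ is sufficiently far from $\partial I$. The first extends the bound to the whole line. On compact sets, $R$ tends to the constant $R_\infty=(1-e^{-i\phi/g})^{-1}$. Since $R$ is even, the same statements hold on $\operatorname{Im}z=-1$.

Write $\dot\tau=\partial_\gamma\tau$, which is holomorphic for $|\operatorname{Im}z|\le1$. The residue theorem in this strip gives

$$M_{jl}=\dot\tau(w_j+w_l-\tfrac i2)+\frac1{2\pi}\oint_{|\operatorname{Im}z|=1}R(z)\,\dot\tau(z+w_j)\,\tau(z-w_l)\,dz .$$

By (25), $|M_{jl}|\le C\bar M(w_j+w_l)$, where $\bar M$ is the convolution of $\gamma e^{-\gamma|y|}$ with $(1+y^2)^{-1}$. The integral of $\bar M$ does not depend on $\gamma$. So (17) and Lemma 4 show that $|\Sigma_2|\le C$.

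For fixed $\gamma>0$ and bounded $w_j,w_l$, we may replace $R$ by $R_\infty$ and evaluate the integral by residues. This gives $M_{jl}=M(w_j+w_l)+o(1)$, where

$$M(y)=(1-R_\infty)\,\dot\tau(y-\tfrac i2)+R_\infty\,\dot\tau(y+\tfrac i2),\qquad \int M=\partial_\gamma\!\int\tau=-2 .$$

By dominated convergence,

$$\Sigma_2\to-\frac1\pi\Big(\int M(2y)\,dy-\iint M(y+y')\Gamma(y-y')\,dy\,dy'\Big)=\frac{1-\lambda}{\pi}=\frac1{2\pi g}.$$

**Step 5: integration.** At $\gamma=\pi/2$ we have $\tau(z)=\pi/\cosh\pi z$. Hence

$$\mathsf o_j(z)=\mathsf e_j(z)\tanh\pi w_j\,\tanh\pi z,$$

and so $\Omega_L=1$.

Integrate $\partial_\gamma\log\Omega_L$ from $\pi/2$ to $\gamma$ along $\phi=\frac1{10}$. The integrand is bounded and tends pointwise to

$$\frac1{2\pi g}=\partial_\gamma\log(2g)^{-1/2}.$$

This proves the proposition at $\phi=\frac1{10}$, uniformly in $\gamma$. Since $\partial_\phi\log\Omega_L\to0$ uniformly for $\phi>0$, it holds for all twists. ∎

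### 4.4 Proofs of the asymptotic results

*Proof of Theorem 3.* Combine (5), Lemma 3(c) and Proposition 2. The error is uniform for $\phi\neq0$, so the case $\phi=0$ follows by continuity at fixed $L$. ∎

*Proof of Theorem 2.* Take $\phi=2\gamma>0$. The errors below are uniform as $\gamma\to0$, so the case $\beta=2$ also follows by continuity at fixed $L$.

For fixed $z,z'$ with imaginary parts in $(0,\pi/\gamma)$, Lemma 5 gives

$$\partial_\phi\log\frac{Q(z)}{Q(z')}=-\sum_j\dot w_j\big(k(z-w_j)-k(z'-w_j)\big)=-\frac{\gamma(z-z')}{2\pi g}+o(1).$$

Reversing the twist turns $Q$ into $(-1)^n\bar Q$. Integrating from $-2\gamma$ to $2\gamma$, and using $1+\gamma/(\pi g)=1/g$, we obtain

$$\zeta_r:=q^{-2r}\frac{\bar Q(\frac i2)Q(z_r)}{Q(\frac i2)\bar Q(z_r)}=\exp\Big(-\frac{2ir\gamma}g+\gamma\,o(1)\Big).$$

Divide (3) by its value at $r=1$ and apply Lemma 3(b) to $\bar Q$. This gives

$$[r]^{n+1}F_L(x)=q^{r-1}\frac{\bar Q(z_r)}{\bar Q(z_1)}\,\frac{1-\zeta_r}{1-\zeta_1}=e^{L(U(z_r)-U(z_1))}\Big(\frac{\sin(r\gamma/g)}{\sin(\gamma/g)}+o(1)\Big). \tag{21}$$

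It remains to find $|Q(\frac i2)|$. At $z=i$, equation (8) says that

$$|Q(\tfrac i2)Q(z_1)|\,|1-\zeta_1|=2\sin\gamma.$$

Lemma 3(b) and (24) give $|Q(\frac i2)/Q(z_1)|=e^{-2LU(z_1)+o(1)}$. Therefore

$$|Q(\tfrac i2)|^2=\frac{\sin\gamma}{\sin(\gamma/g)}\,e^{-2LU(z_1)+o(1)} .$$

By (4) and the uniform version of Theorem 3,

$$Y_L(\beta)=(2g)^{-1/4}\Big(\frac{\sin(\gamma/g)}{\sin\gamma}\Big)^{1/2}\exp\Big(LU(z_1)+n\int\rho\log h+o(1)\Big). \tag{22}$$

Multiplying (21) by (22) and dividing by $[r]^{n+1}$ gives the theorem. ∎

## 5 Conclusion

After removal of an explicit exponential factor, the lattice overlap on the cylinder converges to the Affleck–Ludwig factor for all $0<\beta\le2$. Each part of the CFT formula has its own origin on the lattice. The dependence on $r$ comes from the two solutions of Baxter's equation, the square root comes from their Wronskian, and $(2g)^{-1/4}$ comes from the ratio of determinants.

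We have not obtained the higher finite-size corrections that [5] provides at $\beta=1$. Nor have we treated the rotated lattice used for the numerical work in [4], or the strip, where corners produce logarithmic terms. On the strip we know of no closed recursion that could replace (9).

## Appendix. The kernels

Let $\ell=\pi/\gamma\ge2$ and $K=\theta'/2\pi$. The standard Fourier transforms (see for instance [9]) are

$$\hat K(\nu)=\frac{\sinh\frac{(\ell-2)\nu}2}{\sinh\frac{\ell\nu}2}\ge0,\qquad \hat\tau(\nu)=2\pi\,\frac{\sinh\frac{(\ell-1)\nu}2}{\sinh\frac{\ell\nu}2},\qquad \hat\rho(\nu)=\frac1{2\cosh\frac\nu2}.$$

Thus $\int\tau=2(\pi-\gamma)$. Also $p=P+K*P$, where $P(y)=2\pi\int_0^y\rho=\arctan\sinh\pi y$.

The inverse of the convolution operator $1+K$ is $1-\Gamma$, with $\Gamma=\rho*\tau^\sharp/2\pi$. Here $\tau^\sharp\ge0$ is the function $\tau$ with $\gamma$ replaced by $\gamma/g$. Since $\int\tau^\sharp=4\pi\lambda$ and $\int|\rho'|=1$, the even function $\Gamma$ satisfies

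$$\Gamma\ge0,\qquad \int\Gamma=\lambda,\qquad \int|\Gamma'|\le2\lambda . \tag{23}$$

For $F$ holomorphic and of polynomial growth in $|\operatorname{Im}y|\le\frac12$, the residue theorem gives

$$\int\big(F(y+\tfrac i2)+F(y-\tfrac i2)\big)\rho(y)\,dy=F(0).$$

In particular,

$$U(\tfrac i2)+U(\tfrac{3i}2)=0,\qquad U'(z-\tfrac i2)+U'(z+\tfrac i2)=k(z)\quad(\operatorname{Im}z=1). \tag{24}$$

The following bounds are uniform in $0\le\gamma\le\pi/2$. At a fixed distance from its poles, $k$ satisfies $k^{(j)}(z)=O((1+|\operatorname{Re}z|)^{-1-j})$ for $j\ge1$. Hence $\tau$, $\theta'$, $\Gamma$ and their derivatives are $O((1+y^2)^{-1})$ on the real line. We also have $|k(z)-\gamma|\le1/\operatorname{Re}z$ for $\operatorname{Re}z>0$, which gives the bound on $(\log h)'$ used in Lemma 3.

Finally, $\partial_\gamma k(z)=\Phi(\gamma z)$ with $\Phi(t)=\coth t-t/\sinh^2t$. This function is holomorphic for $|\operatorname{Im}t|<\pi$, and $\Phi'(t)=O(e^{-|\operatorname{Re}t|})$ for $|\operatorname{Im}t|\le3\pi/4$. Therefore

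$$|\partial_\gamma\theta'(y)|\le C\gamma e^{-\gamma|y|},\qquad |\partial_\gamma\tau(z)|\le C\gamma e^{-\gamma|\operatorname{Re}z|}\quad(|\operatorname{Im}z|\le1). \tag{25}$$
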